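\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\m}{\mathbf m}
\newcommand{\q}{\mathbf q}
\newcommand{\e}{\mathbf e}
\newcommand{\bs}{\boldsymbol\sigma}
\newcommand{\eps}{\epsilon}
\begin{document}
\title{Quantum Stability of Dark and Persistent Solitons in a Strongly Repulsive Bose Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Mean-field theory predicts a dark soliton and a persistent soliton for hard-core bosons with a nearest-neighbor attraction. We prove that both survive in the exact many-body dynamics on a ring, in the limit where the attraction approaches the hopping and the solitons cover many sites. At every filling and every subsonic speed, a single image of the gas shows a translate of the initial soliton, with probability tending to one, for times exponentially long in the soliton width. Weak long-range interactions do not change this. With nearest-neighbor interactions and a particle-hole imbalance, the dark soliton survives for all times. The dark branch of the dispersion is then carried by exact eigenstates, and the persistent branch by states of exponentially small energy width.
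\end{abstract}
\maketitle

Ultracold atoms allow nonlinear waves to be followed in isolated systems whose microscopic dynamics is linear and quantum mechanical. Such waves are usually predicted from a product wave function, which interactions soon entangle. How long a mean-field soliton lasts is therefore a basic question. It is especially pressing for hard-core bosons (HCB), where a site holds at most one particle and local fluctuations are never small.

In this paper we address this question for the solitons of Balakrishnan, Satija and Clark \cite{BSC}. Using spin coherent states, they found a dark soliton that fades at the speed of sound and a persistent one that does not. The mean-field theory was extended in Refs.~\cite{later}, and classical stability is known for the Landau-Lifshitz equation that describes half filling \cite{dLG}. The closest study of the quantum problem is that of Rubbo \emph{et al.} \cite{Rubbo}. Their simulations show both species lasting about twenty hopping times, with broader solitons doing better. The classical limit of the nearly isotropic spin chain has been examined numerically and by the Bethe ansatz \cite{MPP,MIG}, and the rigorous limits of Refs.~\cite{FKL} concern bounded times, with large spin or mean-field coupling. For the Lieb-Liniger gas, recent work builds long-lived wave packets from hole states \cite{Sarvi}, and simulations indicate that a soliton can remain in single images after it has disappeared from the mean density \cite{shots}.

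Our approach uses exact conservation laws and never integrates a mean-field equation. We show that the lattice translation acts on low-energy states as the Berry phase of a classical field, a relation identified by Haldane \cite{Haldane}. Energy and momentum then enclose each soliton by a barrier, and an estimate of Agmon type \cite{Agmon} bounds the tunneling through it. Barriers also underlie recent theories of quantum metastability \cite{meta}. A soliton, however, is not a local minimum of the energy, and its barrier appears only at fixed momentum.

We find that both species keep their shape for a time that is \emph{exponentially long} in their width. This does not require integrability. For the nearest-neighbor (nn) model away from half filling, one further conservation law protects the dark soliton \emph{for all times}.

We begin with HCB on a ring of $L$ sites,
\begin{equation}
H_B=-t\sum_j(b_j^\dagger b_{j+1}+{\rm h.c.})-2\sum_j\sum_{1\le r<L/2}V_r\,n_jn_{j+r}-\mu\sum_jn_j .
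\end{equation}
Here $V_1=t(1-\eps^2w_1/2)$ and $V_r=-t\eps^2w_r/2$ for $r\ge2$, with fixed real $w_r$ such that $\sum_rw_r=1$ and $\sum_r|w_r|<\infty$. Dipolar tails are thus allowed. The nn model of Ref.~\cite{BSC} has $w_r=0$ for $r\geq2$, and $V/t=1-\eps^2/2$. Solitons cover of order $1/\eps$ sites, so we set $x_j=\eps j$ and let $\eps\to0$ at fixed $\ell=\eps L$.

Introduce Pauli matrices with $\sigma^z_j=1-2n_j$, and let $X_{ij}=(1+\bs_i\cdot\bs_j)/2$ be the exchange of two sites. Let $\delta=1-2\rho_0$ be the particle-hole imbalance at background density $\rho_0$. For the corresponding $\mu$ we have $H_B=(t\eps/2)H$ up to a constant, where
\begin{equation}
H=K+W,\qquad K=\frac1\eps\sum_jd_j^2,\qquad W=\frac\eps2\sum_{j,r}w_r(\sigma_j^z-\delta)(\sigma^z_{j+r}-\delta).
\end{equation}
The operator $d_j=1-X_{j,j+1}$ is twice the projector on the singlet of a bond. With time $\tau$ in units of $\hbar/t\eps^2$, the state is $\Psi(\tau)=e^{-i\tau H/2\eps}\Psi(0)$. The translation $T=X_{12}X_{23}\cdots X_{L-1,L}$ is conserved.

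The classical counterpart is a unit vector field $\m(x)$ with square-integrable derivative. We write $u=m_z=1-2\rho$, let $\phi$ be the azimuth of $\m$, and define the current $J=m_xm_y'-m_ym_x'=(1-u^2)\phi'$. The energy and the Berry phase are
\begin{equation}
E[\m]=\frac12\int\big[|\m'|^2+(u-\delta)^2\big]dx,\qquad
\Theta[\m]=\exp\Big(-\oint\langle\m|\partial_x\m\rangle\,dx\Big),
\end{equation}
where $|\m\rangle$ is a spin coherent state. If $u>-1$, then $\Theta=e^{-iP}$ with the real momentum $P[\m]=\int\rho\,\phi'dx=\int J\,dx/[2(1+u)]$. On the ring, the sets $\{E\le{\rm const}\}$ are compact under uniform convergence. Since derivatives then converge weakly, $\Theta$ is continuous on these sets, and so is $P$ where it is defined.

In this limit the order parameter obeys $\partial_\tau\m=\m\times[\m''-(u-\delta)\e_z]$, with sound speed $v_s=\sqrt{1-\delta^2}$. For $|v|<v_s$ put $a=\sqrt{1-v^2}$, $\kappa=\sqrt{v_s^2-v^2}$ and $\vartheta_0=\arccos(\delta/a)$. Substitution shows that
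\begin{equation}
\m_v=(v\cos\vartheta,\ \sin\vartheta,\ a\cos\vartheta),\qquad \vartheta'=\delta-a\cos\vartheta
\label{sol}
\end{equation}
travels with speed $v$. The parallel $u=\delta$ cuts this great circle into two arcs. On them $u-\delta=\kappa^2/(\delta\pm a\cosh\kappa x)$, which are the two profiles of Ref.~\cite{BSC}.

The particle-hole transformation reverses $\delta$ and exchanges the arcs, and reflection reverses $v$. We therefore take $v\ge0$ and the upper sign, so that $\vartheta$ runs from $\vartheta_0$ to $-\vartheta_0$, and we allow both signs of $\delta$. \emph{The soliton $\m_v$ is the dark one for $\delta>0$ and the persistent one for $\delta<0$.} Its energy and its momentum relative to the background are
\begin{equation}
E_v=2(\kappa-\delta\vartheta_0),\qquad
p_v=\int(\rho-\rho_0)\phi'\,dx=v\int_\delta^a\frac{(y-\delta)\,dy}{(1-y^2)\sqrt{a^2-y^2}} .
\end{equation}
At $v=0$ we use the limit $p_0=\pi\rho_0$. The action is
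\begin{equation}
S(v)=E_v-2vp_v=2G_v(a),\qquad G_v(u)=\int_\delta^u\frac{(y-\delta)\sqrt{a^2-y^2}}{1-y^2}\,dy .
\end{equation}
Differentiation gives $dS/dv=-2p_v$ and $dE_v/dv=-2v\kappa/a^2$. Hence
\begin{equation}
dp_v/dv=-\kappa/a^2<0,\qquad 0<p_v\le\pi\rho_0 .
\label{VK}
\end{equation}

We now state the result precisely. Call a smooth field $\m_*$ on the ring an \emph{$\eta$-soliton} if $\ell>2/\eta$, $u_*>-1$, and
\begin{equation}
|\m_*-\m_v|\le\eta\ \text{ for }|x|\le1/\eta,\qquad E[\m_*]\le E_v+\eta,\qquad |P[\m_*]-p_v|\le\eta .
\end{equation}
Such fields exist on every sufficiently long ring. One cuts off the tails of $\m_v$ and cancels its phase jump, taken as $-\pi$ at $v=0$, by a uniform phase gradient. This changes the energy and momentum by $O(1/\ell)$. Small perturbations of the result also qualify. For a tolerance $\nu>0$, let $\mathcal N$ be the set of fields that satisfy, after a translation,
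\begin{equation}
\|u-u_v\|_\infty+\|J-J_v\|_2\le\nu\qquad\text{on }|x|\le\ell/2 .
\end{equation}

The \emph{averages} are the operators $M[\mathbf f]=\eps\sum_j\mathbf f(x_j)\cdot\bs_j$, with $\mathbf f$ a real trigonometric polynomial. An \emph{observable} $Y$ will mean a fixed self-adjoint polynomial in averages. Its classical value $Y[\m]$ is obtained by replacing each $M[\mathbf f]$ by $\int\mathbf f\cdot\m\,dx$. A sequence of states with $\eps\to0$ is \emph{confined to $\mathcal N$} if the probability of finding $Y$ in a closed set $I$ tends to zero whenever $I$ contains no value $Y[\m]$ with $\m\in\mathcal N$.

\medskip\noindent\textbf{Theorem.} \emph{Fix $|\delta|<1$, $0\le v<v_s$ and $\nu>0$. There is $\eta>0$ such that the following holds for every $\eta$-soliton $\m_*$, with $\Psi(0)=\bigotimes_j|\m_*(x_j)\rangle$.}

\emph{(A) There is $\Gamma>0$, independent of $\eps$, such that $\Psi(\tau_\eps)$ is confined to $\mathcal N$ for any choice of times with $|\tau_\eps|\le e^{\Gamma/\eps}$.}

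\emph{(B) For the nn model with $\delta>0$, $\Psi(\tau_\eps)$ is confined to $\mathcal N$ for any choice of times $\tau_\eps$.}\medskip

To see what this means in an experiment, measure all the $n_j$ and form the image $\hat\rho(x)=\eps\sum_jg(x-x_j)n_j$. Take for $g$ a Fej\'er kernel of fixed order, high enough that smoothing changes the soliton density $\rho_v$ by at most $\nu/2$. The distance of $\hat\rho$ from the translates of $\rho_v$ is a continuous function of finitely many commuting averages, and it is at most $\nu$ on $\mathcal N$. Approximating it by a polynomial, we get
\begin{equation}
\sup_\tau\ {\rm Prob}_\tau\Big\{\min_y\max_x|\hat\rho(x)-\rho_v(x-y)|>2\nu\Big\}\longrightarrow0 .
\end{equation}
The supremum is over $|\tau|\le e^{\Gamma/\eps}$ in case (A) and over all real $\tau$ in case (B). The position $y$ may vary from shot to shot, so the mean density need not show a soliton.

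The proof rests on three general properties of $H$, labeled (I)--(III) below. Constants $C$ may depend on $\ell$ and on the observables, but not on $\eps$. We write $\|\psi\|_K^2=\langle\psi,(1+K)\psi\rangle$ and note that $\sum_j\|d_j\psi\|\le\sqrt\ell\,\|\psi\|_K$.

The commutator of an average with another average, with $T$ or with $W$ has norm $O(\eps)$. Its commutator with $d_j$ is a two-site operator of norm $O(\eps^2)$, because $\mathbf f(x_{j+1})-\mathbf f(x_j)=O(\eps)$. These norm bounds pass to observables by the product rule, and to smooth functions $Z$ of an observable by Fourier transformation. Consequently
\begin{equation}
\|Z\psi\|_K\le C\|\psi\|_K,\qquad |\langle\chi,[H,Z]\psi\rangle|\le C\eps\|\chi\|_K\|\psi\|_K .
\label{comm}
\end{equation}
A sequence of unit vectors $\psi$ is \emph{sharp} at a bounded function $\m$ if $(M[\mathbf f]-\int\mathbf f\cdot\m\,dx)\psi\to0$ for all $\mathbf f$. Since $\|M[\mathbf f]\|\le\eps\sum_j|\mathbf f(x_j)|$, this extends to piecewise continuous $\mathbf f$.

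\medskip\noindent(I) \emph{If $\psi$ is sharp at $\m$ and $\|\psi\|_K$ is bounded, then $\m$ is a unit field, $E[\m]\le\liminf\langle H\rangle$, and $(T-\Theta[\m])\psi\to0$.}\medskip

To prove this, write $X_{ij}$ as a product of nn exchanges, each used at most twice. For $i\ne j$ this gives
\begin{equation}
\langle1-\bs_i\cdot\bs_j\rangle=\|(1-X_{ij})\psi\|^2\le4|x_i-x_j|\,\langle K\rangle .
\label{move}
\end{equation}
As $|\langle\bs_i-\bs_j\rangle|\le2\|(1-X_{ij})\psi\|$, the profiles $\langle\bs_j\rangle$ are equicontinuous and converge uniformly to $\m$. Average Eq.~(\ref{move}) over an interval of length $h$. By sharpness, the mean of $\m$ over the interval has squared length at least $1-Ch$. Thus $|\m|=1$. Every spin therefore approaches the pure state $|\m(x_j)\rangle$, and every pair approaches a product state, uniformly in the sites. In particular $\langle W\rangle\to\frac12\int(u-\delta)^2dx$.

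For a unit vector $\e$ we have $\e\cdot(\bs_j-\bs_{j+1})=2(|s\rangle\langle t_\e|+{\rm h.c.})$, where $|s\rangle$ is the singlet and $|t_\e\rangle$ is the triplet with zero spin along $\e$. The singlet has probability $\|d_j\psi\|^2/4$. The state $|t_\e\rangle$ has probability at most $\frac12+o(1)$, since the pair is nearly in $|\m\rangle|\m\rangle$. The Schwarz inequality gives
\[
|\langle\bs_{j+1}-\bs_j\rangle|^2\le(2+o(1))\|d_j\psi\|^2 .
\]
Summing over $j$ and using weak lower semicontinuity for the interpolated profiles, we get $\frac12\int|\m'|^2dx\le\liminf\langle K\rangle$. This proves the energy bound.

For the translation, note that the loop $\m$ has finite length and so misses part of the sphere. There is therefore a periodic frame $g(x)\in SU(2)$, with $g'$ square integrable, such that $g|{\uparrow}\rangle=|\m\rangle$. Put $\mathcal G=\bigotimes_jg(x_j)$, $\tilde\psi=\mathcal G^\dagger\psi$ and $k_j=g(x_{j+1})^\dagger g(x_j)=e^{i\mathbf a_j\cdot\bs}$. Then $\sum_j|\mathbf a_j|^2\le C\eps$ and $\sum_j|\mathbf a_j|\le C$. Moreover,
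\[
\mathcal G^\dagger X_{j,j+1}\mathcal G=X_{j,j+1}(k_j\otimes k_j^\dagger),\qquad
\mathcal G^\dagger T\mathcal G=T\exp\Big(i\sum_j\mathbf a_j\cdot\bs_j\Big).
\]
The first identity gives $\sum_j\|d_j\tilde\psi\|^2\le C\eps$. In the state $\tilde\psi$ we have $\max_j\langle n_j\rangle\to0$, so $\sum_j\mathbf a_j\cdot\bs_j$ has mean $\sum_ja_j^z+o(1)$ and vanishing variance. Also $\exp(i\sum_ja^z_j)\to\Theta[\m]$. It remains to show that $(T-1)\tilde\psi\to0$.

Let $T_j=X_{12}\cdots X_{j-1,j}$, with $T_1=1$. Then $T-1=-\sum_{j<L}T_jd_j$. Evaluate this on an occupation pattern $\mathbf n=(n_1,\dots,n_L)$. The pattern $T_j^{-1}\mathbf n$ carries $n_1$ and $n_{j+1}$ on sites $j$ and $j+1$, so the $j$th term vanishes unless $n_1\neq n_{j+1}$. Fix $\zeta>0$. If $n_1=0$ and at most $\zeta L$ sites are occupied, then
\[
|[(T-1)\tilde\psi](\mathbf n)|^2\le\zeta L\sum_j|(d_j\tilde\psi)(T_j^{-1}\mathbf n)|^2 .
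\]
These patterns contribute at most $C\zeta$ to $\|(T-1)\tilde\psi\|^2$. All other patterns have vanishing total probability in both $\tilde\psi$ and $T\tilde\psi$. Letting $\zeta\to0$ proves (I).

An evolved state need not be sharp, but sharp states can be extracted from it. Call a sequence of unit vectors \emph{stationary} at energy $E$ if $(1+K)^{-1/2}(H-E)\psi\to0$. Since $\|W\|\le C$, this implies that $\|\psi\|_K$ is bounded and that $\langle H\rangle\to E$. A \emph{constraint} on $\psi$ is a sequence of operators $B$ with $B\psi\to0$ and $\|[B,M[\mathbf f]]\|\to0$ for every $\mathbf f$.

\medskip\noindent(II) \emph{Let $\psi$ be stationary at $E$ and obey finitely many constraints. Suppose that the probability of finding $Y$ in a closed set $I$ does not tend to zero. Then some sharp sequence is stationary at $E$, obeys the same constraints, and has $Y[\m]\in I$.}\medskip

Indeed, along a subsequence the distribution of $Y$ converges to a measure whose support contains a point $y\in I$. Let $Z$ be a smooth bump function of $Y$ centered at $y$. Then $\|Z\psi\|$ has a positive limit. The normalized vector $Z\psi$ obeys the constraints, and it is stationary by Eq.~(\ref{comm}). If the bump is narrowed slowly enough as $\eps\to0$, then $Y-y$ becomes a further constraint. Repeat this for each $M[\mathbf f]$ in a countable basis and take a diagonal sequence. The limiting values form a linear functional bounded by $\int|\mathbf f|dx$, so they come from a bounded function $\m$. Sharpness gives $Y[\m]=y$, which proves (II).

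\medskip\noindent(III) \emph{Let $Y$ be an observable and $A=\alpha Y/\eps$. For real $\alpha$ in a neighborhood of zero that does not depend on $\eps$,}
\begin{equation}
|\langle\chi,(e^AHe^{-A}-H)\psi\rangle|\le C|\alpha|\,\|\chi\|_K\|\psi\|_K .
\label{conj}
\end{equation}

If $Y$ has degree $r$, then $A$ is a sum of terms acting on at most $r$ sites each. The norms of the terms that touch a given site add up to at most $C|\alpha|$. Let $O$ be a sum of terms on at most $r+1$ sites each, whose norms add up to $N_O$. Each commutator with $A$ enlarges a support by at most $r$ sites, so the $n$-fold commutator has norm at most $(C|\alpha|)^nn!\,N_O$. For small $\alpha$ and $0\le y\le1$, it follows that $\|e^{yA}Oe^{-yA}-O\|\le C|\alpha|N_O$.

The choice $O=W$ handles the interaction. The choice $O=[A,d_j]$ has $N_O\le C|\alpha|\eps$, and integration over $y$ gives $e^Ad_je^{-A}=d_j+R_j$ with $\|R_j\|\le C|\alpha|\eps$. Hence $K$ changes by $\eps^{-1}\sum_j(d_jR_j+R_jd_j+R_j^2)$, which satisfies the bound (\ref{conj}).

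We next establish the classical barrier, using the following remark. Suppose that fields on rings of growing length converge locally uniformly to a field $\m_\infty$ on the line, with $\limsup E[\m]\le E[\m_\infty]<\infty$. Then $\m'$ and $u-\delta$ converge weakly in $L^2$ without loss of norm, and hence strongly. So $u$ converges uniformly and $J$ converges in $L^2$. In particular, $\eta$-solitons lie in $\mathcal N$ when $\eta$ is small.

Let $E_*=E[\m_*]$ and $\Theta_*=\Theta[\m_*]$. The fields allowed by the two conservation laws form the compact set
\begin{equation}
\mathcal S=\{\m:\ E[\m]\le E_*,\ \Theta[\m]=\Theta_*\}.
\end{equation}
Put $\nu_1=(a-|\delta|)/3$. We may assume $\nu<\nu_1$. Let $\mathcal S_0$ be the part of $\mathcal S$ on which
\begin{equation}
\max u\ge a-\nu_1,\qquad\min u\ge\delta-\nu_1,\qquad|P-p_v|\le1 .
\label{well}
\end{equation}
For small $\eta$ it contains $\m_*$. On $\mathcal S_0$ we have $P=P[\m_*]$, since $\Theta$ fixes $P$ modulo $2\pi$. \emph{We claim that $\mathcal S_0\subset\mathcal N$ for small $\eta$.} The inequalities (\ref{well}) are then strict on $\mathcal S_0$, so both $\mathcal S_0$ and $\mathcal S_1=\mathcal S\setminus\mathcal S_0$ are compact.

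The proof compares a field with the soliton of the same amplitude, as is done for the Gross-Pitaevskii equation \cite{BGS}. Take any sequence $\m\in\mathcal S_0$ with $\eta\to0$, translated so that $u$ has its maximum $\bar a$ at $x=0$. By Eq.~(\ref{well}), $|u|\le\bar a$, and $\lambda=\sqrt{1-\bar a^2}$ stays in a compact subset of $[0,v_s)$. The energy bound provides a point $x_+\in(0,\ell)$ with $u(x_+)\to\delta$. We cut the ring there and set $x_-=x_+-\ell$.

If $\bar a<1$, the phase $\phi$ has a winding number $w$, and $p=\int(\rho-\rho_0)\phi'dx=P-2\pi\rho_0w$. Equation (\ref{VK}) gives $|p|\ge p_v-o(1)$ for every $w$. Completing squares in $|\m'|^2=(u'^2+J^2)/(1-u^2)$, we find
\begin{align}
E[\m]&=S(\lambda)+2\lambda|p|-2G_\lambda(u(x_+))+R,\label{bog}\\
R&=\int_{x_-}^{x_+}\frac{[J+{\rm sgn}(p)\lambda(u-\delta)]^2+[u'+{\rm sgn}(x)(u-\delta)\sqrt{\bar a^2-u^2}\,]^2}{2(1-u^2)}\,dx .\nonumber
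\end{align}
If $\bar a=1$, then $\lambda=0$ and the terms containing $p$ are absent. Equation (\ref{bog}) then holds with $\ge$, the set $u=1$ being omitted from $R$. In both cases
\[
[S(\lambda)+2\lambda p_v-E_v]+2\lambda(|p|-p_v)+R\le o(1).
\]
The first bracket vanishes at $\lambda=v$ and has derivative $2(p_v-p_\lambda)$. By Eq.~(\ref{VK}) it is positive for $\lambda\ne v$. Therefore $\lambda\to v$ and $R\to0$. If $v>0$, we also get $|p|\to p_v<\pi\rho_0$, which forces $w=0$ and $p>0$.

A subsequence thus converges locally to a field of energy at most $E_v$ with
\[
J=v(\delta-u),\qquad u'=-{\rm sgn}(x)(u-\delta)\sqrt{a^2-u^2},\qquad u(0)=a .
\]
Solutions of this equation do not reach $\delta$ at finite $x$, so $x_\pm\to\pm\infty$. The limit is a translate of $u_v$, possibly with a plateau inserted at $u=a$. A plateau would raise the energy above $E_v$, so there is none and the energy equals $E_v$. By the remark above, the subsequence eventually lies in $\mathcal N$. This proves the claim.

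We can now prove (A). Fix $\m_*$. The initial state is sharp at $\m_*$ and has $\langle H\rangle\to E_*$, so $(T-\Theta_*)\Psi(0)\to0$ by (I). To find its energy variance, expand $H\Psi(0)$ in spin flips relative to $\m_*$. A single flip has amplitude $O(\eps)$, because second differences of $\m_*$ are $O(\eps^2)$. A nn double flip has amplitude $O(\eps)$, because the flipped and unflipped pairs each have overlap $O(\eps)$ with the singlet. Double flips at distance $r\ge2$ have amplitude $O(\eps|w_r|)$. The variance is therefore $O(\eps)$, and $(H-E_*)\Psi(0)\to0$.

Let $\mathcal V$ be spanned by the joint eigenvectors of $H$ and $T$ with eigenvalues in a shrinking window around $(E_*,\Theta_*)$. If the window shrinks slowly enough, $\Psi(\tau)$ differs from its projection on $\mathcal V$ by $o(1)$, uniformly in $\tau$. The dimension of this space is subexponential:
\begin{equation}
\dim\mathcal V\le e^{o(1/\eps)} .
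\label{dim}
\end{equation}
To see this, divide the ring into $\lceil L/n\rceil$ blocks of at most $n=\lceil\eps^{-1/4}\rceil$ sites. Any permutation of a block is a product of nn exchanges, each used at most $n$ times. Hence a unit vector in $\mathcal V$ fails to be symmetric in every block with probability at most $n^3\eps\langle K\rangle$, which tends to zero. The projection onto block-symmetric states is thus injective on $\mathcal V$. Its range has dimension at most $(n+1)^{\lceil L/n\rceil}$, which gives Eq.~(\ref{dim}).

By the Stone-Weierstrass theorem there is an observable $Q$ with $Q[\m]<\frac14$ on $\mathcal S_0$ and $Q[\m]>\frac34$ on $\mathcal S_1$. Both sets are translation invariant, so we may average $Q$ over translations. It then commutes exactly with $T$. The observable $F=(Q-\frac14)(\frac34-Q)$ is negative on all of $\mathcal S$. We assert that for some fixed $\alpha>0$ and all small $\eps$, every normalized joint eigenvector $\psi\in\mathcal V$ satisfies
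\begin{equation}
\|e^{\alpha F/\eps}\psi\|\le2 .
\label{agmon}
\end{equation}
Otherwise there is a sequence of violations along which both $\alpha$ and $\eps$ tend to zero. Let $\varphi$ be the vector $e^{\alpha F/\eps}\psi$, normalized. It is an eigenvector of $T$ and of $e^{\alpha F/\eps}He^{-\alpha F/\eps}$. Equation (\ref{conj}) with both vectors equal to $\varphi$ shows that $\|\varphi\|_K$ is bounded. With general $\chi$ it then shows that $\varphi$ is stationary at $E_*$. By (II) and (I), with the constraint $T-\Theta_*$, the probability of $F\ge0$ in $\varphi$ tends to zero. But the part of $\varphi$ with $F<0$ has norm at most $1/\|e^{\alpha F/\eps}\psi\|<\frac12$. This contradiction proves Eq.~(\ref{agmon}).

Let $\Pi$ project onto $Q\le\frac12$, and let $\Sigma$ project onto $\frac38\le Q\le\frac58$, where $F\ge\frac3{64}$. Equations (\ref{dim}) and (\ref{agmon}) give $\|\Sigma\psi\|\le e^{-\alpha/32\eps}$ for all unit $\psi\in\mathcal V$ and small $\eps$. The operator $[H,\Pi](1-\Sigma)$ contains only matrix elements of $H$ that change $Q$ by at least $\frac18$. By (III), $\|e^{\pm\alpha'Q/\eps}He^{\mp\alpha'Q/\eps}\|\le C\eps^{-2}$ for some fixed $\alpha'>0$. Hence $\|[H,\Pi](1-\Sigma)\|\le C\eps^{-2}e^{-\alpha'/8\eps}$. Since also $\|H\|\le C\eps^{-2}$, there is $\Gamma>0$ such that, for small $\eps$,
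\begin{equation}
\|[H,\Pi]\psi\|\le e^{-2\Gamma/\eps}\|\psi\|\qquad(\psi\in\mathcal V).
\label{leak}
\end{equation}
Initially $(1-\Pi)\Psi(0)\to0$, because $Q[\m_*]<\frac14$. Integrating the Schr\"odinger equation in $\mathcal V$ gives
\begin{equation}
\|(1-\Pi)\Psi(\tau)\|\le o(1)+\frac{|\tau|}{2\eps}\,e^{-2\Gamma/\eps}.
\end{equation}
For $|\tau_\eps|\le e^{\Gamma/\eps}$, the sequence $\Psi(\tau_\eps)$ is therefore stationary at $E_*$ and obeys two constraints. One is $T-\Theta_*$. The other is a smooth function of $Q$ that vanishes exactly for $Q\le\frac12$. By (I), any field obtained from it through (II) lies in $\mathcal S$ and has $Q[\m]\le\frac12$. It therefore lies in $\mathcal S_0\subset\mathcal N$, and (A) is proved.

We turn to (B). Energy and momentum alone do not exclude tunneling into $\mathcal S_1$, for example by a phase slip that hands the momentum to the background. The nn model has additional conserved quantities. For $|c|<1$ put $s=\sqrt{1-c^2}$, $\xi=\frac\pi2+i\,{\rm artanh}\,c$ and $\cos\gamma=1-\eps^2/2$. With $\sigma^\pm=(\sigma^x\pm i\sigma^y)/2$, the six-vertex transfer matrix is
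\begin{equation}
\mathcal T_c={\rm tr}(\mathcal L_L\cdots\mathcal L_1),\qquad
\mathcal L_j=\frac1{\sin\xi}\begin{pmatrix}\sin(\xi+\gamma\sigma_j^z/2)&\sigma_j^-\sin\gamma\\ \sigma_j^+\sin\gamma&\sin(\xi-\gamma\sigma_j^z/2)\end{pmatrix}.
\end{equation}
It commutes with $T$, with $\sum_j\sigma^z_j$, and with $\sum_j(\sigma^x_j\sigma^x_{j+1}+\sigma^y_j\sigma^y_{j+1}+\cos\gamma\,\sigma^z_j\sigma^z_{j+1})$ \cite{Baxter}. Hence it commutes with $H$. As in Ref.~\cite{MIG}, we expand $\mathcal L_j=1+\eps U(\bs_j)+O(\eps^2)$, where
\begin{equation}
U(\m)=\frac12\begin{pmatrix}-icu&s(m_x-im_y)\\ s(m_x+im_y)&icu\end{pmatrix}.
\end{equation}
Products of the $\mathcal L_j$ are uniformly bounded, so $\|[\mathcal T_c,M[\mathbf f]]\|=O(\eps)$.

Let $D_c[\m]$ be the trace of the monodromy of $\Phi'=U(\m)\Phi$ around the ring. Over an interval of length $h$, the product of the $\mathcal L_j$ equals $1+U(\eps\sum_j\bs_j)+O(h^2)$. Thus $\mathcal T_c$ is within $O(h)$ of a polynomial in block averages, and $D_c$ is within $O(h)$ of the same polynomial. It follows that $(\mathcal T_c-D_c[\m])\psi\to0$ whenever $\psi$ is sharp at $\m$. So $\mathcal T_c-D_c[\m_*]$ is a constraint on $\Psi(0)$ and, being conserved, on $\Psi(\tau_\eps)$ for arbitrary times. By (I) and (II), it suffices to find $c$ such that
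\begin{equation}
E[\m]\le E_*\quad\text{and}\quad D_c[\m]=D_c[\m_*]\quad\text{imply}\quad\m\in\mathcal N .
\label{rigid}
\end{equation}

The solutions $\Phi=(\bar z,z)$ form a real, area-preserving system in the $z$ plane, whose monodromy has trace $D_c$. Put $\theta=2\arg z$, let $\q$ be $\m$ rotated by $-\theta$ about $\e_z$, and from now on let $\e=(0,s,c)$. Then
\begin{equation}
\theta'=\e\cdot\q,\qquad(\ln|z|^2)'=sq_x,\qquad|\m'|=|\q'+(\e\cdot\q)\,\e_z\times\q| .
\label{prufer}
\end{equation}
On a constant background with $u=\delta$ and $|c|<v_s$, the vector $\q$ moves along a parallel with two fixed points. The point $\q_+$ has $q_x>0$ and attracts, while $\q_-$ has $q_x<0$ and repels. All other orbits run from $\q_-$ to $\q_+$.

We first show that $|D_c[\m_*]|<2$ for some $c$ that tends to $v$ as $\eta\to0$. For $\m=\m_v$ and $c$ near $v$, let $\theta^L$ be the solution with $\q\to\q_+$ at $-\infty$, and $\theta^R$ the solution with $\q\to\q_-$ at $+\infty$. They are smooth in $c$, since $\m_v$ converges exponentially, and both equal $\pi/2$ at $c=v$. Differentiating Eq.~(\ref{prufer}) there gives
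\[
(|z|^2\partial_c\theta)'=|z|^2\cos\vartheta/a>0,
\]
because $\vartheta_0<\pi/2$. As $z$ decays at both ends, integration shows that $\theta^L-\theta^R$ changes sign at $c=v$. For $c=v\pm\iota$ with $\iota$ small, $\theta^L$ therefore passes on opposite sides of the repelling solution. Its two limits at $+\infty$ are attracting angles that differ by $2\pi+O(\iota)$.

Fix $\iota$ and a short arc of values of $\theta-\phi$ around $\q_+$. For large $x_0$, the flow from $-x_0$ to $x_0$ maps this arc into its interior, with the two advances of $\theta$ just found. The same holds for $\m_*$ if $\eta$ is small. On the rest of the ring $\m_*$ has small energy. On each interval of length between $1$ and $2$ it is nearly a constant background, so the arc is again mapped into itself. The rotation numbers of $\theta$ around the ring at $c=v\pm\iota$ are thus integers that differ by one. At some intermediate $c$ the rotation number is not an integer, and there $|D_c[\m_*]|<2$. We let $\iota\to0$ slowly with $\eta$.

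Now take any sequence of fields satisfying the hypotheses of (\ref{rigid}) for these $c$, with $\eta\to0$. Since $|D_c|<2$, all solutions $z$ are bounded. Choose a nonzero one and put the origin where $|z|\ge\frac12\sup|z|$. A subsequence converges locally to a field $\m_\infty$ on the line with $E[\m_\infty]\le E_v$, which has a nonzero bounded solution $z$ at $c=v$.

For this solution, $\q(x)$ accumulates at $\q_-$ as $x\to+\infty$. Otherwise every limit of its distant translates would be a background orbit that stays away from $\q_-$, and hence the constant $\q_+$. Then $|z|$ would grow exponentially by Eq.~(\ref{prufer}). In the same way, $\q(x)$ accumulates at $\q_+$ as $x\to-\infty$.

The cheapest passage from $\q_+$ to $\q_-$ is the dark soliton. To show this we use an identity of Darboux type, in the spirit of the commutation proof of the Lieb-Thirring inequality \cite{BL}. Write
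\[
\q=\e\sin\beta+(\sin\vartheta,\,-c\cos\vartheta,\,s\cos\vartheta)\cos\beta,\qquad|\beta|\le\pi/2,\quad|\vartheta|\le\pi .
\]
Then $\e\times\q=\partial_\vartheta\q$, and $\q_\pm$ lie at $\beta=0$, $\vartheta=\pm\vartheta_0$. Since $(\e\cdot\q)\e_z-u\e=-s\,\q\times\e_x$, Eq.~(\ref{prufer}) gives $|\m'|^2+u^2=|\q'+u\,\e\times\q|^2+\sin^2\beta-2sq_x'$. Completing the square in $\vartheta'+u$ yields
\begin{equation}
|\m'|^2+(u-\delta)^2=\beta'^2+\Big[(\vartheta'+u)\cos\beta-\frac\delta{\cos\beta}\Big]^2+(\cos^2\beta-\delta^2)\tan^2\beta+2(\delta\vartheta-sq_x)' .
\label{darboux}
\end{equation}
Let $\Omega$ be the region of the sphere where $s\cos\beta\,|\sin\vartheta|>\delta|\vartheta|$. Because $\delta>0$, it stays away from $\vartheta=\pm\pi$, and $\cos\beta>\delta$ in it. Define $\Lambda(\q)=\delta\vartheta-sq_x$ in $\Omega$ and $\Lambda=0$ elsewhere. This is a Lipschitz function on the sphere, with $\Lambda(\q_\mp)=\pm E_v/2$. By Eq.~(\ref{darboux}), the energy density of $\m_\infty$ is at least $d\Lambda(\q)/dx$ almost everywhere. Integration gives $E[\m_\infty]\ge E_v$, so equality holds almost everywhere.

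Consider a component of the nonempty open set where $u\ne\delta$. The energy density is positive there, so $\q\in\Omega$ almost everywhere. Equation (\ref{darboux}) then forces $\beta=0$ and $\vartheta'=\delta-a\cos\vartheta$, and $\theta$ is constant. Solutions of this equation never reach $u=\delta$, so the component is the whole line. Thus $\m_\infty$ is one of the two solitons (\ref{sol}), up to a translation and a phase. The persistent one has energy $E_v+2\pi\delta$ and is excluded. By the remark on strong convergence, the subsequence eventually lies in $\mathcal N$. This proves (\ref{rigid}) for small $\eta$, and with it (B).

Finally, the same arguments give a many-body meaning to the two dispersion branches, which Ref.~\cite{BSC} compared with Lieb's type II modes \cite{Lieb}. In case (B), the positive operator $(H-E_*)^2+|T-\Theta_*|^2+|\mathcal T_c-D_c[\m_*]|^2$, with $|B|^2=B^\dagger B$, commutes with $H$ and $T$. Its mean in $\Psi(0)$ tends to zero, and so does its lowest eigenvalue. Hence there are \emph{exact eigenstates} confined to $\mathcal N$, whose energy and crystal momentum approach $E_*$ and $P[\m_*]$.

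In case (A), some joint eigenvector $\psi\in\mathcal V$ has $\|\Pi\psi\|^2\ge1/(2\dim\mathcal V)$, because $\|\Pi\Psi(0)\|\to1$. The normalized state $\Pi\psi$ has an exact crystal momentum and is confined to $\mathcal N$. By Eqs.~(\ref{dim}) and (\ref{leak}), its energy width is at most $e^{-\Gamma/\eps}$. In both cases $(P[\m_*],E_*)$ approaches the point $(p_v,E_v)$ of the classical branch as $\eta\to0$.

In summary, both solitons of the HCB gas are stable under the exact quantum dynamics for exponentially long times, and the dark soliton of the nn model is stable for all times away from half filling. The results hold as $V/t\to1$, on a ring whose length is a large fixed multiple of the soliton width. They concern the shape and current of the soliton and leave its position free. They do not cover $v=v_s$, and the compactness arguments give no numerical value for $\Gamma$. The persistent soliton shares the spectral parameter $c=v$ with a dark soliton of lower energy, so the proof of (B) does not apply to it. Whether it eventually decays remains open. Site-resolved imaging of a ring-shaped lattice, with the images aligned before averaging, would test the predicted stability directly.

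\end{document}
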